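\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\title[Plain Categoricity]{Plain Categoricity of $sp$-Homogeneous Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calvert, Cenzer, Gonzalez, Harizanov and Ng determined which weakly $sp$-homogeneous linear orderings are relatively $\Delta^0_3$ categorical. We characterize the computable ones that are $\Delta^0_3$ categorical. The two notions differ, even for shuffle sums, but they agree after relativizing to $0'$. This gives a stronger form of the earlier classification.

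Outside of one configuration, we show that failure of $\Delta^0_3$ categoricity forces the strong degree of categoricity to be $\mathbf 0'''$. We also show that the index set of the $\Delta^0_3$ categorical $sp$-homogeneous orderings is $\Pi^0_6$ complete.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to measure the complexity of isomorphisms between \emph{computable} copies of a linear ordering that is homogeneous once successor and predecessor are named. Let $s(x)$ and $p(x)$ be the successor and predecessor of $x$, or $x$ itself when these do not exist. An ordering $L$ is \emph{$sp$-homogeneous} if every isomorphism between finitely generated substructures of $(L,<,s,p)$ extends to an automorphism. Following Adams and Cenzer \cite{AC17}, it is \emph{weakly} $sp$-homogeneous if this holds after naming finitely many points.

A computable structure is \emph{$\Delta^0_n$ categorical} if any two computable copies are $\Delta^0_n$ isomorphic. It is \emph{relatively} $\Delta^0_n$ categorical if the same holds relative to every oracle. For linear orderings the two notions agree when $n=1$ \cite{GD80,Rem81}, and McCoy \cite{McC03} described the relative notion when $n=2$. Calvert, Cenzer, Gonzalez, Harizanov and Ng \cite{CCGHN} showed that weakly $sp$-homogeneous orderings are relatively $\Delta^0_4$ categorical. Their main theorem lists the arrangements that obstruct relative $\Delta^0_3$ categoricity. Its proof uses Scott families, so it does not decide whether these arrangements obstruct plain $\Delta^0_3$ categoricity. It turns out that some always do, while others do so only when the sizes of the finite blocks permit it.

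We need a little vocabulary. A \emph{block} is a maximal set of points at finite distance from one another. Its \emph{type} is a positive integer, $\omega$, $\omega^*$ or $\zeta$. For a nonempty set $S$ of types, the \emph{shuffle sum} $Sh(S)$ has its blocks ordered like $\bQ$, with types in $S$ and each type occurring densely. The \emph{components} of $L$ are the maximal convex unions of blocks that are shuffle sums, together with the remaining single blocks. A shuffle component is \emph{large} if it has an infinite block, and \emph{pure} if all of its blocks are infinite. An end of a component is a \emph{limit end} if $L$ continues beyond it but no component is adjacent there.

A function $h\colon\bN\to\bN\cup\{\infty\}$ is \emph{$0'$-limitwise monotonic}, or \emph{lm}, if the relation $n\le h(x)$ is $\Sigma^0_2$. Put $\Inf(h)=\{x:h(x)=\infty\}$. A set $T$ of positive integers is \emph{tame} if $\Inf(h)$ is $\Delta^0_3$ for every lm function $h$ with values in $T\cup\{\infty\}$. Finally, $L$ has \emph{strong degree of categoricity} $\mathbf 0'''$ \cite{FKM10} if any two computable copies are $0'''$-isomorphic and there are two computable copies between which every isomorphism computes $0'''$.

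\begin{theorem}\label{main}
A computable weakly $sp$-homogeneous ordering $L$ is $\Delta^0_3$ categorical if and only if every large component $C\cong Sh(S)$ satisfies the following.
\begin{enumerate}
\item If $\zeta\in S$, then $\omega,\omega^*\notin S$.
\item The finite types in $S$ form a tame set.
\item If $C$ is pure, it is not adjacent to a component $Sh(S')$ where $S'$ is an infinite set of finite types. If $S=\{\zeta\}$, it is not adjacent to a component $Sh(S')$ where $S'$ contains $\omega$ or $\omega^*$.
\item If $C$ is pure, the cut at each limit end of $C$ is $\Delta^0_3$ in every computable copy of $L$.
\end{enumerate}
If \textup{(1)}, \textup{(2)} or \textup{(3)} fails, then $L$ has strong degree of categoricity $\mathbf 0'''$.
\end{theorem}

In particular, if no pure component has a limit end, then $L$ is either $\Delta^0_3$ categorical or has strong degree of categoricity $\mathbf 0'''$. This covers every $L$ with finitely many components.

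There are infinite tame $\Delta^0_3$ sets $T$, and for these $Sh(\{\omega\}\cup T)$ is $\Delta^0_3$ categorical but not relatively so. The gap closes after a single jump.

\begin{theorem}\label{jump}
For a computable weakly $sp$-homogeneous ordering $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is relatively $\Delta^0_3$ categorical.
\item[(b)] Any two $\Delta^0_2$ copies of $L$ are $\Delta^0_4$ isomorphic.
\item[(c)] Every large component satisfies \textup{(1)} and \textup{(3)} and has only finitely many finite types, and no pure component has a limit end.
\end{enumerate}
If these fail, then $L$ has two $\Delta^0_2$ copies such that $f\oplus 0'\ge_T0^{(4)}$ for every isomorphism $f$ between them.
\end{theorem}

The equivalence of (a) and (c) is \cite[Theorem 1.1]{CCGHN}, which we obtain here without using its proof. (The first clause there mentions $\zeta$ with another finite block, where an infinite block is meant.) The next result shows that tameness cannot be replaced by any $\Sigma^0_6$ condition.

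\begin{theorem}\label{index}
The set $\{e: L_e\text{ is $sp$-homogeneous and $\Delta^0_3$ categorical}\}$ is $\Pi^0_6$ complete. Hardness is witnessed by orderings $Sh(\{\omega\}\cup T)$ with $T$ a set of finite types.
\end{theorem}

Condition (4) is less explicit than the others. Proposition \ref{tests} gives a test in each direction, but we have not determined the possible degrees of categoricity when (4) alone fails.

The closest earlier work concerns equivalence structures, one jump lower \cite{CCHM06}. Kach and Turetsky \cite{KT09} separated plain from relative $\Delta^0_2$ categoricity there. Downey, Melnikov and Ng \cite{DMN15} studied the sets of class sizes responsible, and tameness is modeled on their categorical sets. We also recall an announcement by Csima and Ng that degrees of categoricity of equivalence structures lie among $\mathbf 0,\mathbf 0',\mathbf 0''$. We have not seen a proof, and Theorem \ref{dich} may overlap with that work. For general linear orderings, we understand that Frolov has announced a separation of plain from relative $\Delta^0_3$ categoricity; see \cite{Fro15,FHT19}.

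There are five further sections. Section 2 collects facts about components, and Section 3 studies tame sets. Section 4 builds the computable copies that we need. Section 5 proves Theorems \ref{main} and \ref{jump}, and Section 6 proves Theorem \ref{index}.

\section{Components of Weakly $sp$-Homogeneous Linear Orderings}

We start from the structure theorem.

\begin{theorem}[{\cite[Theorem 1.2]{CCGHN}}]\label{struct}
A countable ordering is $sp$-homogeneous if and only if its blocks can be partitioned into convex pieces, each a single block or a shuffle sum, with no type occurring in two pieces. It is weakly $sp$-homogeneous if and only if it is $L_1+B_1+\dots+B_{k-1}+L_k$, where the $B_i$ are blocks and the $L_i$ are $sp$-homogeneous or empty.
\end{theorem}

Two overlapping convex shuffle sums have the same types, and their union is a shuffle sum. So the components partition $L$, and each piece in Theorem \ref{struct} lies in one component. From now on $L$ is computable and weakly $sp$-homogeneous.

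For a point $x$, let $\tp(x)=(l,r)$, where $l,r\in\bN\cup\{\infty\}$ count the points of its block below and above $x$. In a computable ordering, lying in the same block is $\Sigma^0_2$. The coordinates of $\tp$ and the size of the block of $x$ are lm functions of $x$. Having a block of size exactly $t$ is $\Delta^0_3$, uniformly in $t$, and $\tp\le_T0'''$.

\begin{lemma}\label{comp}
Each type occurs in only finitely many components of $L$. Hence every automorphism fixes each component with an infinite block. If $C\cong Sh(S)$ is a component, then:
\begin{enumerate}
\item a shuffle component adjacent to $C$ has no type in $S$;
\item the finite types in $S$ form a $\Sigma^0_3$ set;
\item if $S$ has a finite type, then $C$ is $\Sigma^0_3$ in every computable copy.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions follow from Theorem \ref{struct}. As $C$ has no last block, some $L_i$ contains a final segment of $C$. Every type in $S$ occurs in that segment, so it occurs nowhere in $L_i\setminus C$. The same holds on the left. Thus there are $a<C<b$, possibly $\pm\infty$, such that no block contained in $(a,b)\setminus C$ has its type in $S$. This gives (1).

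For (2), list the sizes of the finite blocks between two fixed points in different blocks of $C$. For (3), fix a finite $t\in S$. A point is in $C$ exactly when it lies between two blocks of size $t$ contained in $(a,b)$.
\end{proof}

\begin{lemma}\label{iso}
If $A$ and $B$ are computable copies of $L$, then $\tp_A\oplus\tp_B\oplus0''$ computes an isomorphism between them.
\end{lemma}

\begin{proof}
Consider the finite maps that match the named points and preserve order, $\tp$ and distance. A finite set generates the union of its blocks, so each such map extends to an isomorphism of generated substructures, and hence to an isomorphism $A\to B$. These maps therefore form a back-and-forth system. Since $0''$ computes distances, the given oracle decides membership in it.
\end{proof}

\section{Tame Sets}

An lm function is the limit of a $0'$-computable approximation $h(x,s)$ that is nondecreasing in $s$. It is also the $\liminf$ of a computable approximation. We write a $\Sigma^0_3$ condition as $\exists w\,R(x,w)$ with $R$ in $\Pi^0_2$, and call $w$ a \emph{witness} if $R(x,w)$ holds. The oracle $0'$ eventually refutes each false witness. Taking the least witness, or $\infty$ if there is none, gives for each $\Sigma^0_3$ set $X$ an lm function $z_X$ that is finite exactly on $X$. Fix a uniformly lm list $(h_e)$ of all lm functions.

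Finite sets are clearly tame. The following diagonalization is in the spirit of \cite{KT09}.

\begin{proposition}\label{exists}
There is an infinite tame $\Delta^0_3$ set.
\end{proposition}

\begin{proof}
Using $0''$, choose $0<t_0<t_1<\cdots$ with $t_n\neq h_e(y)$ for all $e,y<n$. Let $T=\{t_n:n\in\bN\}$. If $h_e$ takes values in $T\cup\{\infty\}$, then $h_e(y)=\infty$ if and only if $h_e(y)>t_{\max(e,y)}$. This is decidable from $0''$.
\end{proof}

We now show that a set which is not tame can be used to code $0'''$.

\begin{theorem}\label{dich}
Let $T$ be a set of positive integers. Suppose that either
\begin{enumerate}
\item some lm function $g\colon\bN\to T$ has $g(k)>k$ for all $k$, or
\item some lm function $h$ into $T\cup\{\infty\}$ has $\Inf(h)\notin\Sigma^0_2$.
\end{enumerate}
Then some lm function $h^*$ into $T\cup\{\infty\}$ has $\Inf(h^*)\oplus0''\ge_T0'''$. In particular, this holds whenever $T$ is not tame.
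\end{theorem}

\begin{proof}
Assume (1), with $g(k,s)>k$ for all $s$. We approximate $h^*(n)$ by $g(k,s)$, starting with $k=0$. Whenever the approximation to $z_{0'''}(n)$ increases, we reset $k$ to the current value of $h^*(n)$. If $n\in0'''$, then $k$ settles and $h^*(n)\in T$. Otherwise $h^*(n)=\infty$.

Now assume (2), and suppose that $\Inf(h)\oplus0''\not\ge_T0'''$. We derive (1). Let $u_n(s)$ count the elements enumerated into the $n$th $0'$-c.e.\ set by stage $s$. The set $U=\{n:u_n\text{ is unbounded}\}$ is $\Pi^0_3$ complete. Let
\[
N=\{n:\exists x\,\exists k\,[\,h(x)=\infty\ \wedge\ \forall s\ h(x,s)\le u_n(s)+k\,]\}.
\]
Then $N\subseteq U$. Both $N$ and the complement of $U$ are c.e.\ in $\Inf(h)\oplus0''$, so $N\neq U$. Fix $n\in U\setminus N$ and write $u=u_n$. For every $x\in\Inf(h)$, the difference $h(x,s)-u(s)$ is unbounded above.

Let $x$ enter $E_k$ at the first stage $s\ge x$ with $h(x,s)>u(s)+k$. Then $E_k$ is $\Sigma^0_2$ and contains $\Inf(h)$. By (2), it also contains some $x$ with $h(x)$ finite. Define
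\[
g(k,s)=\min\bigl(\{u(s)+k\}\cup\{h(x,s):x\text{ has entered $E_k$ by stage }s\}\bigr).
\]
A number entering at stage $s$ contributes more than $u(s)+k$, so $g(k,s)$ is nondecreasing in $s$. It is bounded, so it has a finite limit $g(k)$. Once $u(s)+k>g(k)$, all later entrants contribute more than $g(k)$. Hence $g(k)=h(x)$ for one of the finitely many earlier entrants $x$. Thus $g(k)\in T$ and $g(k)>k$.
\end{proof}

\section{Constructing Computable Copies}

A \emph{label} is a pair $(l,r)$ from $\bN\cup\{\infty\}$. It stands for a block with a center that has $l$ points below it and $r$ points above it. Call an infinite block of a computable ordering \emph{slow} if every infinite sequence $x_0,x_1,\dots$ of distinct points in it, with $x_{k+1}$ adjacent to $x_k$, computes $0'$.

\begin{definition}
A computable convex subset $I$ of a computable ordering is \emph{simple} if $\tp$ is $\Delta^0_3$ on $I$, the block relation is $\Delta^0_2$ on $I$, and all but finitely many infinite blocks meeting $I$ are slow.
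\end{definition}

The basic construction is known in various forms \cite{AJK90,Kac08,FZ09}. We include it because we need its additional properties.

\begin{lemma}\label{blocks}
Suppose each $q\in\bQ$ has a label $(l(q),r(q))$, where $l$ and $r$ are lm. Then the sum over $\bQ$ of the corresponding blocks has a computable copy, uniformly. In this copy the center $c_q$ is a computable function of $q$, the block relation is $\Delta^0_2$, and every infinite block is slow. Moreover, $\tp$ is computable from $0'$ and the labels.
\end{lemma}

\begin{proof}
Take computable approximations $l(q,s),r(q,s)$ with the correct $\liminf$. Let $k_s$ be the $s$th number in a one-to-one enumeration of $0'$. As $k_s\to\infty$, we may assume that $l(q,s),r(q,s)\le k_s$.

At each stage finitely many rationals are active, and each owns a finite convex segment around its center. At stage $s$, add or cut off outermost points so that the segment of each active $q$ has $l(q,s)$ points below the center and $r(q,s)$ above. Make each point that was cut off the center of a previously inactive rational in the appropriate position. Then activate the first inactive rational, with a new point as center. Points are numbered in order of creation.

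Centers never move, and exactly $l(q)$ points below $c_q$ and $r(q)$ points above it stay in its segment forever. So the ordering is the required sum. A point is cut off at most once, and hence $0'$ finds its final segment and position.

If $k=k_s$, then a point at final distance greater than $k$ from its center was created after stage $s$. Any such point therefore bounds the stage at which $k$ can enter $0'$. This shows that infinite blocks are slow.
\end{proof}

For a size $y\in\{1,2,\dots,\infty\}$, the label of \emph{shape} $\omega$, $\omega^*$ or $\zeta$ is, respectively,
\[
(0,y-1),\qquad(y-1,0),\qquad(\lfloor(y-1)/2\rfloor,\lceil(y-1)/2\rceil).
\]
A label of shape $\beta$ has type $y$ if $y$ is finite, and type $\beta$ otherwise.

Suppose that $S$ contains an infinite type $\beta$ and that its finite types form a $\Sigma^0_3$ set. Take one constant label for each infinite type in $S$. For each pair $(t,w)$, take the label of shape $\beta$ whose size is $t$ if $w$ witnesses $t\in S$, and $\infty$ otherwise. This gives a \emph{standard family} $(l_i,r_i)_{i\in\bN}$ for $S$. It is lm and $0''$-computable, and its types are exactly those in $S$.

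Fix a computable partition of $\bQ$ into dense sets $Q_i$. Using $(l_i,r_i)$ on $Q_i$, Lemma \ref{blocks} gives a simple copy $G(S)$ of $Sh(S)$. We also put
\[
(\beta^-,\beta^+)=(\emptyset,\omega),\quad(\omega^*,\emptyset),\quad(\omega^*,\omega)\qquad\text{for }\beta=\omega,\ \omega^*,\ \zeta,
\]
respectively. Then $\beta^-+m+\beta^+\cong\beta$ for every finite $m$.

We would like to replace each large component of $L$ by $G(S)$. At a limit end this cannot be done directly, since a segment of a computable ordering need not have a computable copy \cite{CDK98}. The next two lemmas get around this. In both, $S$ is as above. The first adapts the familiar construction of $\omega\cdot M$ from a $\Delta^0_3$ ordering $M$; compare \cite{AJK90}.

\begin{lemma}\label{pull}
Let $(N_i)$ be uniformly computable orderings. Let $k\le_T0''$ be a function such that each $N_{k(n)}$ is nonempty and has no greatest element. Then
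\[
Sh(S)+(\cdots+N_{k(1)}+N_{k(0)})
\]
has a computable copy in which the first summand is $\Delta^0_3$ and all of its closed subintervals are simple.
\end{lemma}

\begin{proof}
The graph of $k$ is $\Sigma^0_3$. So there are uniformly c.e.\ sets $V_{n,w}$ and a computable function $i$ such that, for each $n$, some $V_{n,w}$ is infinite and every such $w$ has $i(w)=k(n)$.

An \emph{$n$-module} builds a convex piece $\beta^-+R_0+R_1+\cdots$. The region $R_w$ belongs to the module's $w$th \emph{attempt} and is empty until that attempt acts. It has four parts, from left to right: a copy of $\beta^+$, a copy of $G(S)$, the piece built by a private $(n+1)$-module, and a copy of $N_{i(w)}$.

When run at stage $s$, the module extends its copy of $\beta^-$. Then the least $w$, if any, for which $V_{n,w}$ has grown since attempt $w$ last acted does the following.
\begin{enumerate}
\item It resets all attempts $w'>w$ and discards their modules. Their points become \emph{spare} points at the right end of its fourth part.
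\item It copies the next point, if one has appeared, of each of $\beta^+$, $G(S)$ and $N_{i(w)}$. If the point of $N_{i(w)}$ lies above all those copied so far, it uses the leftmost spare point, if there is one. Otherwise it creates a point, to the left of all its spare points.
\item If $n<s$, it runs its $(n+1)$-module.
\end{enumerate}
At every stage we run a fixed $0$-module $M_0$.

Suppose that $M_n$ is run infinitely often and never discarded. Let $w$ be least with $V_{n,w}$ infinite. The earlier attempts act finitely often and leave a finite convex set of points. Afterwards attempt $w$ is never reset and acts infinitely often. Call its final private module $M_{n+1}$. All points of later attempts become spare, and every spare point is eventually used because $N_{k(n)}$ has no greatest element. So $M_n$ builds
\[
\beta+G(S)+(\text{the piece built by }M_{n+1})+N_{k(n)}.
\]
The points in the piece built by $M_n$ are created at stages $\ge n$, so no point lies in all of these pieces. After adding a copy of $G(S)$ on the left, we obtain
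\[
G(S)+\sum_{n\in\omega}\bigl(\beta+G(S)\bigr)+\sum_{n\in\omega^*}N_{k(n)},
\]
which has the required order type.

The oracle $0''$ identifies each $M_n$ and the stage after which its earlier attempts stop acting. It therefore finds c.e.\ indices for all the summands, so the cut is $\Delta^0_3$. A closed interval to the left of the cut meets finitely many summands. Each of these is a single block or is computably isomorphic to $G(S)$, so the interval is simple.
\end{proof}

The second lemma builds on an idea of Harris \cite{Har15}, who found limitwise monotonic representations for orderings with only finite blocks.

\begin{lemma}\label{unb}
Let $A=C+K$ be computable, where $C\cong Sh(S)$ is $\Sigma^0_3$ in $A$, and $K$ is nonempty, has no endpoints and has only finite blocks. Suppose that there are arbitrarily long successor chains between any two points in different blocks of $A$. Then $A$ has a computable copy in which every closed subinterval of $C$ is simple.
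\end{lemma}

\begin{proof}
The blocks of $A$ are ordered like $\bQ$. Let $u(j,s)$ be the greatest among a fixed point of $C$ and the points with code at most $j$ that have a witness $w\le j$ for membership in $C$ unrefuted at stage $s$. This is $0'$-computable, nondecreasing in $j$ and nonincreasing in $s$. The limits $u(j)$ lie in $C$ and are cofinal in it.

With oracle $0'$ we build nondecreasing finite labels on $\bQ$, initially $(0,0)$. We also build an order-preserving partial map $\pi\colon\bQ\to A$ in steps $j=0,1,\dots$.

Every rational starts out \emph{bound}. While $q\in Q_i$ is bound, its label follows the approximation to $(l_i,r_i)$, from the stage equal to the code of $q$ onward. If step $j$ defines $\pi(q)>u(j,s)$ at stage $s$, then $q$ becomes \emph{free} forever. While $q$ is free, we raise its label to match the approximation to $\tp(\pi(q))$ whenever $\pi(q)$ is defined, and otherwise leave it alone. The steps are as follows.
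\begin{itemize}
\item For even $j$, take the first point not yet seen to share a block with a point of $\ran\pi$. Give it an unused preimage with label $(0,0)$.
\item For odd $j$, take the first $q\notin\dom\pi$. In the corresponding gap of $\ran\pi$, take the first pair $e<e'$ such that no two points of $\ran\pi\cup\{e,e'\}$ have been seen to share a block. Find $b\in(e,e')$ with $\tp(b)$ at least the label of $q$ in both coordinates, and put $\pi(q)=b$.
\end{itemize}
We cancel step $j$ and all later steps if $u(j,s)$ changes, or if two points that step $j$ took to be in different blocks are seen to share one. At each stage we continue enumerating the block relation. We search simultaneously for a way to complete the next step, passing to the next pair $e<e'$ when one is refuted, and for a reason to cancel an existing step. By the hypothesis on chains, one of these searches succeeds.

Each step uses the first unrefuted choice, and a correct choice exists once the earlier steps are final. So every step is eventually final, and $\pi$ induces an isomorphism from $\bQ$ to the ordering of the blocks of $A$. A free $q$ has final label $\tp(\pi(q))$. Every $q$ with $\pi(q)\in K$ is free, and every $q$ with $\pi(q)\in C$ has a label whose type is in $S$.

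Fix $q_0$ with $\pi(q_0)\in C$, and choose $j_0$ with $u(j_0)\ge\pi(q_0)$. Once $\pi(q_0)$ and the steps before $j_0$ are final, no $q<q_0$ can become free. Hence all but finitely many $q<q_0$ carry their standard labels. It follows that each type in $S$ occurs densely in $\pi^{-1}(C)$, and that the labels below $q_0$ are $0''$-computable. Now apply Lemma \ref{blocks}.
\end{proof}

An interval with endpoints in a computable ordering may always be replaced by any computable copy of itself. We use this freely.

\begin{proposition}\label{good}
$L$ has a computable copy in which every closed subinterval of a large component is simple and every pure component is $\Delta^0_3$.
\end{proposition}

\begin{proof}
Choose a point $p_C$ in each of the finitely many large components $C\cong Sh(S)$. We treat the right end of $C$; the left end is symmetric.

Suppose first that $C$ is a final segment of $L$, or is immediately followed by a block or by a large component $C'$. Let $b$ be $\infty$, a point of that block, or $p_{C'}$, respectively. Then $(p_C,b)$ consists of parts of single blocks and one or two large shuffle sums. Replace these shuffle sums by copies of the form $G(\cdot)$.

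Otherwise there is a point $b$, first in its block, such that the set $K$ of points between $C$ and $b$ is nonempty, has no endpoints and has only finite blocks. We take $b$ close enough to $C$ that $K$ is disjoint from the intervals used at other ends. The interval $(p_C,b)$ consists of part of a block followed by $Sh(S)+K$.

If $K$ is $\Sigma^0_3$, then $0''$ computes a sequence $b=b_0>b_1>\cdots$ of first points of blocks that is coinitial in $K$. Apply Lemma \ref{pull} to the intervals $[b_{n+1},b_n)$. This case covers every pure $C$, because $K$ is then the set of points of $(p_C,b)$ in finite blocks.

If $K$ is not $\Sigma^0_3$, then $C$ has a finite block, so $C$ is $\Sigma^0_3$ by Lemma \ref{comp}. Let $Z$ be the set of $x\in(p_C,b)$ such that, for some $y\le b$, the interval $(x,y)$ is infinite and its successor chains have bounded length. Then $Z$ is a $\Sigma^0_3$ subset of $K$. It is not coinitial in $K$, since otherwise $K$ would be $\Sigma^0_3$. Move $b$ to the first point of a block of $K$ below all of $Z$. Lemma \ref{unb} now applies to the interval between a finite block of $C$ and $b$.

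After these replacements, a closed subinterval of a large component is a finite sum of simple sets and parts of single blocks, so it is simple. Both cuts of each pure component are $\Delta^0_3$.
\end{proof}

Our last construction makes a cut as complicated as possible.

\begin{lemma}\label{cut}
In each of the following cases, $Sh(S)+K$ has a computable copy in which the cut between the summands computes $0'''$.
\begin{enumerate}
\item $S$ is a nonempty set of infinite types and $K\cong\sum_{q\in\bQ}F(q)$. Here $F$ is lm, takes finite positive values, and is unbounded on every nonempty initial segment of $\bQ$.
\item $S=\{\zeta\}$ and $K\cong Sh(S')$. Here $S'$ contains $\omega$ or $\omega^*$ but not $\zeta$, and its finite types form a $\Sigma^0_3$ set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=-\sum_{n\in0'''}4^{-n}$ and $D=\{q\in\bQ:q>\rho\}$. Then $\rho$ is irrational, $D$ is $\Sigma^0_3$, and $D\ge_T0'''$. By Lemma \ref{blocks}, it suffices to give lm labels whose sum is $Sh(S)$ below $\rho$ and $K$ above $\rho$.

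(1) The usual true stage approximation gives $0'$-computable finite sets $X_s$ such that each member of $0'''$ is in almost all $X_s$, and $X_s\subseteq0'''$ infinitely often. Put $\rho_s=-\sum_{n\in X_s}4^{-n}$. Then $\limsup_s\rho_s=\rho$, and $\rho_s>\rho$ infinitely often. Consequently, infinitely many $s$ satisfy $\rho_t\le\rho_s$ for all $t\ge s$.

With oracle $0'$ we build nondecreasing sizes $y(q)$, initially $1$, and a finite order-preserving partial map $\varphi\colon\bQ\to\bQ$ with $y(q)\le F(\varphi(q))$. A rational is \emph{touched} once it has been in $\dom\varphi$ or its size has changed. At the end of stage $s$, the domain of $\varphi$ will consist of the touched rationals above $\rho_s$. Stage $s$ proceeds as follows.
\begin{itemize}
\item Undefine $\varphi(q)$ for $q\le\rho_s$. Increase $y(q)$ for each $q\le\rho_s$ among the first $s$ rationals.
\item The touched rationals above $\rho_s$ that are not in $\dom\varphi$ all lie below $\dom\varphi$. Extend $\varphi$ to them from right to left, choosing images where $F$ is large enough. This is possible by unboundedness.
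\item Extend $\varphi$ to further, untouched, rationals above $\rho_s$. Make its range contain the first $s$ rationals, and its domain contain those among them that exceed $\rho_s$.
\item For $q\in\dom\varphi$, raise $y(q)$ to the current approximation of $F(\varphi(q))$ if that is larger.
\end{itemize}
If $\rho_t\le\rho_s$ for all $t\ge s$, every assignment present at the end of stage $s$ is permanent. So the permanent assignments form an isomorphism $\varphi\colon D\to\bQ$, and $y(q)=F(\varphi(q))$ on $D$. For $q<\rho$ we have $y(q)=\infty$. Give $q$ the label of size $y(q)$, with each shape in $S$ used on a computable dense set.

(2) For $\beta\in S'\cap\{\omega,\omega^*\}$ and a finite label $(l,r)$, define its \emph{$\beta$-extension at $q$} to be $(\max(l,z_D(q)),\infty)$ if $\beta=\omega$, and $(\infty,\max(r,z_D(q)))$ if $\beta=\omega^*$. This has type $\beta$ for $q\in D$ and type $\zeta$ otherwise. For each such $\beta$, use the $\beta$-extension of $(0,0)$ on one dense set.

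Also reserve a dense set for each tuple $(t,w,q_0,w')$. Give $q$ in that set the label $(0,t-1)$ if $q>q_0$, $w$ witnesses $t\in S'$, and $w'$ witnesses $q_0\in D$. Otherwise give it the $\beta$-extension of that label, for one fixed $\beta$. These labels are lm and have the required sums.
\end{proof}

\section{Categoricity Level of Computable $sp$-Homogeneous Linear Orderings}

We first turn a complicated copy into a lower bound on isomorphisms.

\begin{lemma}\label{code}
Suppose that in some computable copy $A$ of $L$, one of the following computes $0'''$ when joined with $0''$:
\begin{enumerate}
\item the restriction of $\tp$ to a closed subinterval of a large component $C$;
\item a pure component $C$, viewed as a subset of $A$.
\end{enumerate}
Then $L$ has strong degree of categoricity $\mathbf 0'''$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{iso}. Let $C\cong Sh(S)$ and fix an infinite type $\beta\in S$. Let $N_n$ consist of the first $|W_n|$ points enumerated in a computable copy of $\beta^++Sh(S)+\beta^-$. Put
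\[
P_n=\beta^-+\{x_n\}+N_n+\{y_n\}+\beta^+,\qquad P=\sum_{n\in\omega}\bigl(G(S)+P_n\bigr),
\]
with the outer summands of $P_n$ given their usual presentations. If $W_n$ is finite, then $P_n\cong\beta$. Otherwise $P_n\cong\beta+Sh(S)+\beta$. Thus $P\cong Sh(S)$, and $x_n$ and $y_n$ share a block exactly when $W_n$ is finite.

Replace the part of $A$ between two blocks of $C$ by $P$, away from the interval in (1). The hypothesis still holds for the resulting copy $A'$. Let $B$ be the copy from Proposition \ref{good}, and let $f\colon A'\to B$ be any isomorphism. By Lemma \ref{comp}, $f$ preserves $C$, so it maps $P$ into a simple interval.

Infinitely many blocks of $P$ contain an infinite computable sequence of consecutive points. One of them is sent to a slow block, so $f\ge_T0'$. Hence $f$ computes the block relation on $P$, and so $f\ge_T0''$. The object in (1) or (2) is the pullback along $f$ of a $\Delta^0_3$ object in $B$. Therefore $f\ge_T0'''$.
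\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1)--(4), and let $A$ be a computable copy of $L$. By Lemma \ref{iso}, it is enough to show that $\tp_A\le_T0''$.

We first check that every large component $C\cong Sh(S)$ is $\Sigma^0_3$ in $A$. By Lemma \ref{comp}, we may assume that $C$ is pure. Fix $p\in C$. By symmetry it suffices to treat the points above $p$. This is immediate if $C$ is a final segment or is immediately followed by a block. At a limit end it follows from (4).

Suppose then that $C$ is immediately followed by a component $C'\cong Sh(S')$, and fix $p'\in C'$. The finite types in $S'$ form a tame set. This follows from (2) if $C'$ is large, and from (3) if it is not. Applying tameness to the block size function on $(p,p')$ shows that the points there in infinite blocks form a $\Delta^0_3$ set. If $C'$ is not large, this set is $C\cap(p,p')$.

If $C'$ is large, then (1), (3) and the disjointness of $S$ and $S'$ give $S\subseteq\{\omega,\omega^*\}$. A point of $(p,p')$ is then in $C$ exactly when its block is infinite and has its type in $S$. This is $\Sigma^0_3$, since it is $\Sigma^0_3$ to say that a block has a first point, or a last point.

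Now let $x\in A$. Using $0''$, we search for one of three things: that the block of $x$ is finite; that it is one of the finitely many infinite blocks that are components; or a witness $w$ that $x$ lies in some large component $C\cong Sh(S)$. In the first two cases we can compute $\tp(x)$, using finitely many parameters.

For the third case, let $h(x,w)$ be the size of the block of $x$ if $w$ witnesses $x\in C$, and $\infty$ otherwise. This function is lm and its finite values lie in $S$. By (2), $0''$ decides whether the block of $x$ is infinite. If it is and $\zeta\in S$, then $\tp(x)=(\infty,\infty)$ by (1). In every other case the block has an endpoint, and $0''$ finds $\tp(x)$ by searching for the endpoints.

Conversely, suppose that (1) fails for $C\cong Sh(S)$. Add to the standard family for $S$ the labels $(z_{0'''}(n),\infty)$ if $\omega\in S$, and $(\infty,z_{0'''}(n))$ otherwise. If instead (2) fails, add labels of sizes $h^*(n)$ and a fixed shape in $S$, with $h^*$ from Theorem \ref{dich}. In either case Lemma \ref{blocks} gives a copy of $Sh(S)$ in which $\tp\oplus0''\ge_T0'''$. Put this copy between two blocks of $C$ and apply Lemma \ref{code}(1).

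Suppose that (3) fails, say at the right end of $C$. If $S'$ is an infinite set of finite types, fix a computable copy of $Sh(S')$, which exists as an interval of $L$. For $q\in Q_i$, let $F(q)$ be the size of the block of its $i$th point. Then Lemma \ref{cut}(1) applies. Otherwise Lemma \ref{cut}(2) applies. Replace the part of $L$ between a block of $C$ and a block of its neighbor by the resulting copy, and apply Lemma \ref{code}(2).

Finally, if (4) fails, then some computable copy has a pure component that is not $\Delta^0_3$. By Lemma \ref{comp}, that copy is not $\Delta^0_3$ isomorphic to the copy in Proposition \ref{good}.
\end{proof}

We can often decide (4) by looking just beyond the limit end. We state this for right ends.

\begin{proposition}\label{tests}
Let $C$ be a pure component with a limit end on the right. Let $K$ be the set of points between $C$ and the first point of some later block, chosen so that $K$ has only finite blocks.
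\begin{enumerate}
\item If the block sizes in $K$ form a tame set, then condition \textup{(4)} holds at this end.
\item If $K\cong\sum_{q\in\bQ}F(q)$ with $F$ lm, then $L$ has strong degree of categoricity $\mathbf 0'''$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply tameness to the block size function between a point of $C$ and the right end of $K$. For (2), every nonempty initial segment of $K$ meets infinitely many components. By Lemma \ref{comp}, $F$ is therefore unbounded on every nonempty initial segment. Apply Lemmas \ref{cut}(1) and \ref{code}(2).
\end{proof}

Both cases occur. For an increasing $0''$-computable sequence $(t_n)$ of positive integers, the ordering
\[
Sh(\{\omega\})+\bigl(\cdots+Sh(\{t_1\})+Sh(\{t_0\})\bigr)
\]
has a computable copy by Lemma \ref{pull}. It is $\Delta^0_3$ categorical for the sequence in Proposition \ref{exists}, and has strong degree of categoricity $\mathbf 0'''$ when $t_n=n+1$.

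\begin{question}
If condition (4) fails, must $L$ have degree of categoricity $\mathbf 0'''$?
\end{question}

\subsection{Categoricity relative to $0'$}

All of the arguments above relativize. Relative to $0'$, every $0''$-computable function is lm, and this removes the distinction between plain and relative categoricity.

\begin{proof}[Proof of Theorem \ref{jump}]
If (c) holds, then conditions (1)--(4) of Theorem \ref{main} hold relative to every oracle, which gives (a). Clearly (a) implies (b).

Suppose that (c) fails, and work relative to $0'$. If (1) or (3) fails, Theorem \ref{main} applies directly. Next suppose that a large component has an infinite set $T$ of finite types. As $L$ is computable, $T$ is c.e.\ in $0''$. So there is a $0''$-computable $g\colon\bN\to T$ with $g(k)>k$. By Theorem \ref{dich}, $T$ is not tame relative to $0'$, and Theorem \ref{main} applies again.

Finally, suppose that a pure component has a limit end, say on the right, and let $K$ be as in Proposition \ref{tests}. The oracle $0''$ lists the blocks of $K$ with their sizes, and these blocks are ordered like $\bQ$. Thus $K\cong\sum_qF(q)$ with $F\le_T0''$, and Proposition \ref{tests}(2) applies relative to $0'$.

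In each case there are two $0'$-computable copies such that every isomorphism between them, joined with $0'$, computes $0^{(4)}$. In particular (b) fails.
\end{proof}

\section{Index Sets}

By Theorem \ref{main}, for a $\Sigma^0_3$ set $T$ of finite types, the computable ordering $G(\{\omega\}\cup T)$ is $\Delta^0_3$ categorical exactly when $T$ is tame. So the main task is to show that tameness is $\Pi^0_6$ hard. Put $\nu_a(v)=2^a(2v+1)$ and $\nu_a(\infty)=\infty$.

\begin{lemma}\label{gadget}
From $a$ and an index for a $\Pi^0_3$ set $Y$, we can compute an index for a $\Sigma^0_3$ set $T_a\subseteq\nu_a(\bN)$ with these properties.
\begin{enumerate}
\item If $Y$ is not $\Sigma^0_3$, then $T_a$ is not tame.
\item If $Y$ is finite, there is a function $b_a\le_T0''$ such that $h_e(y)\in T_a$ implies $h_e(y)\le b_a(\max(e,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be lm with $\Inf(u)=Y$. For $i=(e,y)$, let $w_i$ be the number of $v$ with $\nu_a(v)<h_e(y)$. This is lm, and $h_e(y)=\nu_a(v)$ implies $w_i=v$.

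Consider tuples $(m,j,I,s)$ with $I\subseteq J_m=\{(e,y):e,y<m\}$. Call such a tuple \emph{live} if
\begin{itemize}
\item the stage $s$ approximations show that $u(m)\ge j$ and that $w_i>j$ for all $i\in I$, and
\item $w_i<j$ for all $i\in J_m\setminus I$.
\end{itemize}
This is a $\Pi^0_2$ condition. For a live tuple, put
\[
h(m,j,I,s)=\nu_a(v),\qquad\text{where }v=\min\bigl(\{u(m)\}\cup\{w_i-1:i\in I\}\bigr).
\]
Let $h$ be $\infty$ on all other tuples. Then $h$ is lm. Let $T_a$ be its set of finite values.

We have $m\in Y$ if and only if $h$ is $\infty$ on some live tuple beginning with $m$. For the forward direction, take $j$ above all the finite $w_i$ with $i\in J_m$, take $I=\{i\in J_m:w_i=\infty\}$, and take $s$ large. So if $\Inf(h)$ is $\Delta^0_3$, then $Y$ is $\Sigma^0_3$. This proves (1).

Each $m$ contributes finitely many values to $T_a$, all at most $\nu_a(u(m))$. If $Y$ is finite, then $0''$ therefore computes a bound $b_a(n)$ on the values contributed by all $m\le n$. For a live tuple we have $v\ge j$, so a finite $v$ differs from every $w_i$ with $i\in J_m$. Hence $h_e(y)$ can be contributed only by some $m\le\max(e,y)$. This proves (2).
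\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Being $sp$-homogeneous is $\Pi^0_5$ by \cite[Theorem 1.3]{CCGHN}. For $sp$-homogeneous $L_e$, we have $L_i\cong L_e$ exactly when the finite maps preserving order, $\tp$ and distance form a back-and-forth system. This is $\Pi^0_2$ relative to $0'''$, hence $\Pi^0_5$. The existence of a $0''$-computable isomorphism is $\Sigma^0_5$. Quantifying over $i$ gives the upper bound $\Pi^0_6$.

For hardness, fix a $\Sigma^0_6$ condition $\exists a\,\forall k\,R(n,a,k)$ with $R$ in $\Sigma^0_4$. We may assume that $R(n,a,k)$ implies $R(n,a,k')$ for $k'<k$. Write $R$ as $\exists c\,P(n,a,k,c)$, where $P$ is $\Pi^0_3$ and $c$ is unique when it exists. (Use the least $c$, coded together with the least counterexamples for the smaller candidates.) Given $n$, put
\[
Y_a=\{\langle k,c,m\rangle:P(n,a,k,c),\ m\le k,\ m\notin0'''\}.
\]
These sets are uniformly $\Pi^0_3$. If $\forall k\,R(n,a,k)$ holds, then $Y_a$ projects onto the complement of $0'''$, so it is not $\Sigma^0_3$. Otherwise $Y_a$ is finite. Let $T_a$ be given by Lemma \ref{gadget} applied to $Y_a$. The sets $T_a$ are pairwise disjoint.

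We enumerate a set $T$ with oracle $0''$. When $v$ first appears in some $T_a$, we ask whether $h_e(y)=v$ for some $y<v$ and some $e<a$ that is not yet \emph{discarded}. If so, we discard one such $e$ and keep $v$ out of $T$ forever. If not, we put $v$ into $T$. Thus $T$ is $\Sigma^0_3$, uniformly in $n$, and it omits at most $a$ elements of $T_a$.

Suppose that some $Y_a$ is not $\Sigma^0_3$. Let $h$ witness that $T_a$ is not tame. Since $T_a$ is infinite, we can choose $t\in T_a$ above its omitted elements. Then $\max(h,t)$ witnesses that $T$ is not tame.

Suppose instead that every $Y_a$ is finite, and let $h_e$ take its values in $T\cup\{\infty\}$. Then $e$ is never discarded. So if $h_e(y)\in T_a$ with $a>e$, we must have $h_e(y)\le y$. Every finite value therefore satisfies
\[
h_e(y)\le\max\bigl(\{y\}\cup\{b_a(\max(e,y)):a\le e\}\bigr).
\]
This bound is $0''$-computable in $y$, so $\Inf(h_e)$ is $\Delta^0_3$. Hence $T$ is tame.

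We conclude that $G(\{\omega\}\cup T)$ is $\Delta^0_3$ categorical exactly when the $\Sigma^0_6$ condition fails for $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC17} F. Adams and D. Cenzer, \emph{Computability and categoricity of weakly ultrahomogeneous structures}, Computability \textbf{6} (2017).

\bibitem{AJK90} C. J. Ash, C. G. Jockusch, Jr., and J. F. Knight, \emph{Jumps of orderings}, Trans. Amer. Math. Soc. \textbf{319} (1990), 573--599.

\bibitem{CCGHN} W. Calvert, D. Cenzer, D. Gonzalez, V. Harizanov, and K. M. Ng, \emph{$sp$-Homogeneous linear orderings}, arXiv:2509.25005 (2025).

\bibitem{CCHM06} W. Calvert, D. Cenzer, V. Harizanov, and A. Morozov, \emph{Effective categoricity of equivalence structures}, Ann. Pure Appl. Logic \textbf{141} (2006), 61--78.

\bibitem{CDK98} R. J. Coles, R. G. Downey, and B. Khoussainov, \emph{On initial segments of computable linear orders}, Order \textbf{14} (1997/98), 107--124.

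\bibitem{DMN15} R. Downey, A. G. Melnikov, and K. M. Ng, \emph{On $\Delta^0_2$-categoricity of equivalence relations}, Ann. Pure Appl. Logic \textbf{166} (2015), 851--880.

\bibitem{FHT19} E. Fokina, V. Harizanov, and D. Turetsky, \emph{Computability-theoretic categoricity and Scott families}, Ann. Pure Appl. Logic \textbf{170} (2019).

\bibitem{FKM10} E. Fokina, I. Kalimullin, and R. Miller, \emph{Degrees of categoricity of computable structures}, Arch. Math. Logic \textbf{49} (2010).

\bibitem{Fro15} A. N. Frolov, \emph{Effective categoricity of computable linear orderings}, Algebra Logic \textbf{54} (2015).

\bibitem{FZ09} A. N. Frolov and M. V. Zubkov, \emph{Increasing $\eta$-representable degrees}, Math. Log. Q. \textbf{55} (2009).

\bibitem{GD80} S. S. Goncharov and V. D. Dzgoev, \emph{Autostability of models}, Algebra i Logika \textbf{19} (1980), 45--58.

\bibitem{Har15} C. M. Harris, \emph{On limitwise monotonicity and maximal block functions}, Computability \textbf{4} (2015), 119--139.

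\bibitem{Kac08} A. M. Kach, \emph{Computable shuffle sums of ordinals}, Arch. Math. Logic \textbf{47} (2008).

\bibitem{KT09} A. M. Kach and D. Turetsky, \emph{$\Delta^0_2$-categoricity of equivalence structures}, New Zealand J. Math. \textbf{39} (2009), 143--149.

\bibitem{McC03} C. F. D. McCoy, \emph{$\Delta^0_2$-categoricity in Boolean algebras and linear orderings}, Ann. Pure Appl. Logic \textbf{119} (2003).

\bibitem{Rem81} J. B. Remmel, \emph{Recursively categorical linear orderings}, Proc. Amer. Math. Soc. \textbf{83} (1981), 387--391.

\end{thebibliography}

\end{document}
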